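\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pf}{\noindent{\bf Proof: }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of unitarity for the moonshine\\[2mm] and other vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Dong and Lin that the standard rational vertex operator algebras, including the moonshine vertex operator algebra, are unitary. The main point is that an invariant Hermitian form on a simple $\Z_2$-graded vertex operator algebra is automatically definite on the odd part if it is positive definite on the even part. Their theorem on simple current extensions is also reproved.
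\end{abstract}

\section{Introduction}

Invariant bilinear forms on vertex operator algebras are well understood from \cite{FHL} and \cite{Li}. Positivity of invariant Hermitian forms is a more delicate matter. Dong and Lin \cite{DL} introduced unitary vertex operator algebras and proved, as their main result, that the familiar examples are unitary. These are the Virasoro vertex operator algebras with $c\geq 1$ or $c$ in the discrete series, the affine vertex operator algebras of positive integral level, the Heisenberg and lattice vertex operator algebras, and the moonshine vertex operator algebra $V^\natural$. They obtained the last case from a general theorem on extension by a simple current \cite[Theorem 3.3]{DL}. In this paper we give a shorter proof of these results.

Most of the work in \cite{DL} goes into $V^\natural=V_\Lambda^+\oplus(V_\Lambda^T)^+$. A positive form on the twisted module is constructed and shown to be invariant, an intertwining operator is built from it and shown to be skew-symmetric, and the rationality, $C_2$-cofiniteness and fusion rules of $V_\Lambda^+$ are invoked. The other approaches known to us are of two kinds. One can produce a positive form on the whole space from an explicit construction \cite{FLM}, \cite{DGM}, \cite{Mi} (see also \cite{CKLW}). Or one can use the theorem that simple extensions of completely unitary vertex operator algebras are unitary \cite{G}, \cite{CGGH}, which rests on unitary tensor categories. Complete unitarity of all strongly rational unitary vertex operator algebras is the subject of the recent preprint \cite{O}.

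We show that positivity on the twisted sector never has to be checked. For any invariant Hermitian form and any quasi-primary vector $a$, the commutator formula shows that $(a_{-n}w,a_{-n}w)$ is a polynomial in $n$ for large $n$, whose top coefficient is a positive multiple of $(a,a)(w,w)$. If $a$ and $w$ both lie in the odd part of a $\Z_2$-graded algebra, then $a_{-n}w$ lies in the even part. So positivity on the even part gives $(a,a)(w,w)\geq 0$, and the form has one sign on the odd part. The resulting criterion, Theorem \ref{criterion}, assumes no rationality, no fusion rules and no unitarity of the odd part. Apart from the construction in \cite{FLM}, the unitarity of $V^\natural$ then needs only the fact that the twisted vertex operators have real coefficients.

The closest earlier argument is that of Kac, M\"oseneder Frajria and Papi \cite[Lemma 3.1]{KMP}, who compute the same top coefficient to show that a vertex algebra with a unitary module is unitary. Their theorem needs a unitary module for the whole algebra, whereas we start from positivity on a subalgebra only. The passage between bilinear and Hermitian forms is standard \cite[Section 5.1]{CKLW}. It removes the verifications of invariance from the remaining examples, where we use the same classical results on Lie algebras as \cite{DL}. In the extension theorem, the deduction of locality from Huang's associativity theorem follows the idea of \cite{LY} and \cite{Lin}.

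The sections are arranged as follows. Section 2 contains two lemmas on invariant forms. In Section 3 we prove the criterion and then the extension theorem. Section 4 treats the examples and their modules, and does not use the extension theorem. The classification results for $c\leq 1$ in \cite[Section 5]{DL} are a separate matter and are not considered.

\section{Preliminaries}

For the basic theory we refer to \cite{FLM}, \cite{FHL} and \cite{LL}. As in \cite{DL}, all vertex operator algebras are of CFT-type, that is, $V=\bigoplus_{n\geq0}V_n$ with $V_0=\C\1$, and modules are ordinary. Hermitian forms are linear in the first variable, and identities in $z$ are read coefficientwise. We write
$$Y^o(a,z)=Y(e^{zL(1)}(-z^{-2})^{L(0)}a,z^{-1}).$$
An anti-linear involution of $V$ is an anti-linear map $\phi$ with $\phi^2=\id$ which fixes $\1$ and $\omega$ and preserves all products $u_nv$.

\begin{definition}{\rm
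A Hermitian form on a (possibly twisted) $V$-module $M$ is $\phi$-invariant if
\begin{equation}\label{inv}
(Y^o(a,z)w_1,w_2)=(w_1,Y(\phi(a),z)w_2)\qquad(a\in V,\ w_1,w_2\in M).
\end{equation}
The module is unitary if it has a positive definite $\phi$-invariant form. The pair $(V,\phi)$ is unitary if $V$ is a unitary $V$-module.}
\end{definition}

A bilinear form is invariant if $\la Y^o(a,z)w_1,w_2\ra=\la w_1,Y(a,z)w_2\ra$. This condition is unchanged when $Y$ and $Y^o$ are interchanged. Different weight spaces are orthogonal for such a form, and on an irreducible module it is unique up to a scalar by Schur's lemma. If $V$ is simple and $L(1)V_1=0$, then $V$ has a unique invariant bilinear form with $\la\1,\1\ra=1$, and this form is symmetric and non-degenerate \cite{Li}, \cite{FHL}. We call it the normalized form. A unitary $V$ meets these hypotheses: it is simple \cite[Proposition 5.3]{CKLW}, and $(L(1)a,\1)=(a,L(-1)\1)=0$.

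\begin{lem}\label{form}
Let $V$ be simple with $L(1)V_1=0$, and let $\phi$ be an anti-linear involution. Then $\la\phi u,\phi v\ra=\overline{\la u,v\ra}$, and $(u,v)=\la u,\phi v\ra$ is the unique $\phi$-invariant Hermitian form on $V$ with $(\1,\1)=1$. It is non-degenerate.
\end{lem}
\pf The bilinear form $\overline{\la\phi u,\phi v\ra}$ is invariant and normalized, so it equals $\la u,v\ra$. Hence $(v,u)=\la\phi u,v\ra=\overline{(u,v)}$. Finally, a sesquilinear form $(u,v)$ satisfies (\ref{inv}) exactly when the bilinear form $(u,\phi v)$ is invariant. \qed

\medskip
Keep this setting. Let $a\in V_h$ with $L(1)a=0$, and put $a^*=(-1)^h\phi(a)$. Then (\ref{inv}) reads
\begin{equation}\label{adj}
(a_mu,v)=(u,a^*_{2h-2-m}v).
\end{equation}
Taking $m=-1$, $u=\1$, $v=a$ and using $V_0=\C\1$ gives
\begin{equation}\label{top}
a^*_{2h-1}a=(a,a)\1.
\end{equation}
The next lemma is the computation of \cite[Lemma 3.1]{KMP}, made for a form that is not assumed positive.

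\begin{lem}\label{limit}
Let $a$ be as above, with $h\geq1$. For every $w\in V$,
$$\lim_{n\to\infty}\binom{n}{2h-1}^{-1}(a_{2h-2-n}w,\,a_{2h-2-n}w)=(a,a)(w,w).$$
\end{lem}
\pf Put $m=2h-2-n$. For large $n$ we have $a^*_nw=0$, so (\ref{adj}) and the commutator formula give
$$(a_mw,a_mw)=(w,[a^*_n,a_m]w)=\sum_{j=0}^{2h-1}\binom nj\bigl(w,(a^*_ja)_{2h-2-j}w\bigr).$$
The sum stops at $j=2h-1$ because $a^*_ja$ has weight $2h-1-j$. Only the binomial coefficients depend on $n$, and by (\ref{top}) the last term is $\binom n{2h-1}(a,a)(w,w)$. \qed

\section{Extension of a unitary vertex operator algebra by an irreducible module}

In this section $(V,\phi)$ is unitary and $M$ is an irreducible $V$-module with an anti-linear map $\psi:M\to M$ such that
\begin{equation}\label{psi}
\psi^2=\id,\qquad \psi(v_nw)=\phi(v)_n\psi(w)\qquad(v\in V,\ w\in M).
\end{equation}
We first treat the case where $V\oplus M$ is already known to be a vertex operator algebra. This is all that is needed in Section 4.

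\begin{theorem}\label{criterion}
Suppose that $U=V\oplus M$ is a simple $\Z_2$-graded vertex operator algebra with even part $V$ and odd part $M$. Then $(U,\phi\oplus\zeta\psi)$ is unitary for some $\zeta\in\C$ with $|\zeta|=1$.
\end{theorem}
\pf Since $M_0=0$ and $L(1)V_1=0$, we have $L(1)U_1=0$. Let $\la\,,\ra$ be the normalized form of $U$. By uniqueness it is preserved by the automorphism $\id\oplus(-\id)$, so $V$ and $M$ are orthogonal.

We first construct the involution. The bilinear form $\overline{\la\psi w_1,\psi w_2\ra}$ on $M$ is $V$-invariant, so it equals $\mu\la w_1,w_2\ra$ for some $\mu\in\C$. From $\psi^2=\id$ we get $|\mu|=1$. Choose $\zeta$ with $\zeta^2=\mu$ and put $\sigma=\phi\oplus\zeta\psi$. Then $\sigma^2=\id$ and $\la\sigma x,\sigma y\ra=\overline{\la x,y\ra}$ on $U$. The identity $\sigma(x_ny)=\sigma(x)_n\sigma(y)$ holds for $x\in V$ by hypothesis, and hence for $x\in M$, $y\in V$ by skew-symmetry. For $x,y\in M$ and $v\in V$, this last case gives
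$$\la Y(\sigma x,z)\sigma y,\sigma v\ra=\la\sigma y,\sigma Y^o(x,z)v\ra=\overline{\la Y(x,z)y,v\ra}=\la\sigma Y(x,z)y,\sigma v\ra.$$
So $\sigma$ is an anti-linear involution of $U$.

By Lemma \ref{form}, the Hermitian form $(x,y)=\la x,\sigma y\ra$ is $\sigma$-invariant and non-degenerate, and it is positive definite on $V$. Let $h\geq1$ be the lowest weight of $M$. The form is non-degenerate on $M_h$, so there is $a\in M_h$ with $(a,a)\neq0$. Replacing $\zeta$ by $-\zeta$ changes the sign of the form on $M$, so we may assume $(a,a)>0$. Note that $L(1)a=0$.

Now let $w\in M$. All the vectors $a_mw$ lie in $V$, so $(a_mw,a_mw)\geq0$. Lemma \ref{limit} gives $(w,w)\geq0$. Thus the form on $U$ is positive semi-definite, and being non-degenerate it is positive definite. \qed

\begin{remark}\label{rescale}{\rm
The factor $\zeta$ can be absorbed into the identification of the odd part with $M$. If $s^2=\zeta$, then $s^{-1}(\zeta\psi)s=\psi$. So transporting the structure of $U$ along $\id\oplus s\,\id$ turns the involution into $\phi\oplus\psi$, and does not change the $V$-module structure. If an invariant positive form on $M$ is given in advance, a further positive rescaling makes the form of $U$ restrict to it.}
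\end{remark}

We turn to the extension theorem of \cite{DL}, in which the algebra structure on $V\oplus M$ is part of the conclusion. We recall two general facts on intertwining operators.

\medskip
\noindent(I) \cite[Sections 5.4, 5.5]{FHL} Let $\mathcal Y$ be an intertwining operator of type $\binom{W^3}{W^1\,W^2}$ among modules with integral weights. Then $(w_2,w_1)\mapsto e^{zL(-1)}\mathcal Y(w_1,-z)w_2$ is an intertwining operator of type $\binom{W^3}{W^2\,W^1}$, and the transpose of $\mathcal Y^o(w_1,z)$ is one of type $\binom{(W^2)'}{W^1\,(W^3)'}$.

\medskip
\noindent(II) \cite{H1}, \cite{H2} (see \cite[Section 3.1]{Lin} for this formulation) Let $V$ be simple, self-dual, rational and $C_2$-cofinite. Matrix coefficients of a product $\mathcal Y_1(a,z_1)\mathcal Y_2(b,z_2)$ of intertwining operators converge absolutely for $|z_1|>|z_2|>0$, and continue analytically along all paths in $z_1z_2(z_1-z_2)\neq0$. Those of an iterate $\mathcal Y_4(\mathcal Y_3(a,z_1-z_2)b,z_2)$ converge absolutely for $|z_2|>|z_1-z_2|>0$. Given $\mathcal Y_1,\mathcal Y_2$, there are $\mathcal Y_3,\mathcal Y_4$ for which the product equals the iterate on the common domain.

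\begin{theorem}\label{extension}
Assume that $V$ is rational and $C_2$-cofinite, and that $M\not\cong V$ is a unitary simple current with integral weights such that $(\psi w_1,\psi w_2)_M=\overline{(w_1,w_2)_M}$. Then the $V$-module $U=V\oplus M$ has a vertex operator algebra structure, unique up to isomorphism, for which $(U,\phi\oplus\psi)$ is unitary. Moreover $U$ is rational and $C_2$-cofinite.
\end{theorem}

The condition $M\not\cong V$ is implicit in \cite{DL}, since $U$ is to be of CFT-type. The other assumptions made there on $V$ hold automatically by Lemma \ref{form}.

\medskip
\pf Let $h$ be the lowest weight of $M$ and $0\neq w\in M_h$. Then $2h(w,w)_M=(L(-1)w,L(-1)w)_M\geq0$. If $h=0$, then $L(-1)w=0$ and $v\mapsto v_{-1}w$ is an isomorphism $V\to M$ \cite{Li}. So $h\geq1$.

By the assumptions on $\psi$, the bilinear form $\la w_1,w_2\ra=(w_1,\psi w_2)_M$ is non-degenerate, invariant and symmetric. For $v\in V$ and $a,b\in M$ define $Y(a,z)v\in M((z))$ and $Y(a,z)b\in V((z))$ by
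$$Y(a,z)v=e^{zL(-1)}Y(v,-z)a,\qquad \la Y(a,z)b,v\ra=\la b,Y^o(a,z)v\ra.$$
These are intertwining operators by (I). For $a,b\in M_h$ we have
\begin{equation}\label{vac}
\la Y(a,z)b,\1\ra=(-z^{-2})^h\la b,a\ra.
\end{equation}
In particular $Y$ is not zero on $M\times M$. Since $M$ is a simple current, $M\boxtimes M\cong V$ and every intertwining operator of type $\binom V{M\,M}$ is a multiple of $Y$. This applies to $e^{zL(-1)}Y(b,-z)a$. As (\ref{vac}) is even in $z$ and symmetric in $a,b$, the multiple is $1$:
\begin{equation}\label{skew}
Y(a,z)b=e^{zL(-1)}Y(b,-z)a\qquad(a,b\in M).
\end{equation}

\noindent{\bf Claim:} The fields $Y(x,z)$, $x\in U$, are mutually local.

If one of the two vectors lies in $V$, this follows from the Jacobi identity for modules and intertwining operators. So take homogeneous $a,b\in M$ and $w,w'\in W$, where $W$ is $V$ or $M$. When (II) is applied to the product $Y(a,z_1)Y(b,z_2)$ on $W$, the operator $\mathcal Y_3$ factors through $M\boxtimes M\cong V$, and intertwining operators of type $\binom W{V\,W}$ are multiples of $Y$. So the product equals $\lambda Y(Y(a,z_1-z_2)b,z_2)$ on the common domain, with $\lambda$ depending only on $W$.

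The matrix coefficients are homogeneous in $z_1,z_2$, so we may put $z_1=1$ and $z_2=t$. Consider the single-valued functions
\begin{align*}
P(t)&=\la w',Y(a,1)Y(b,t)w\ra &&(0<|t|<1),\\
Q(t)&=\la w',Y(b,t)Y(a,1)w\ra &&(|t|>1),\\
R(t)&=\lambda\la w',Y(Y(a,1-t)b,t)w\ra &&(0<|1-t|<|t|).
\end{align*}
Then $P=R$ on their common domain. By (\ref{skew}) and Taylor's formula, $R(t)=\lambda\la w',Y(Y(b,t-1)a,1)w\ra$ near $t=1$. So associativity for the pair $(b,a)$ gives $Q=R$ for $|t|>1$ near $1$.

The function $P$ continues along all paths in $\C\setminus\{0,1\}$. It has trivial monodromy along $|t|=3/4$ and, by $P=R$, along $|t-1|=1/4$. These loops generate the fundamental group, so $P,Q,R$ are restrictions of one holomorphic function $F$ on $\C\setminus\{0,1\}$. Choose $N\geq0$ with $z^NY(a,z)b\in V[[z]]$. The expression for $R$ shows that $(1-t)^NF$ is holomorphic on $\C\setminus\{0\}$. Hence its Laurent expansions $(1-t)^NP$ and $(1-t)^NQ$ coincide. As $N$ does not depend on $w,w'$, we get $(z_1-z_2)^N[Y(a,z_1),Y(b,z_2)]=0$, which proves the claim.

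The vacuum and translation axioms hold by construction, so $U$ is a $\Z_2$-graded vertex operator algebra \cite{LL}. It is simple, since its only non-zero proper $V$-submodules are $V$ and $M$, and neither is an ideal. Theorem \ref{criterion} and Remark \ref{rescale} give the unitary structure.

Any other unitary structure on the $V$-module $U$ has the same operator on $M\times V$, by skew-symmetry. On $M\times M$ its operator is a multiple of ours because $M\boxtimes M\cong V$, and the multiple is non-zero by simplicity. Rescaling $M$ then gives an isomorphism. Finally, as in \cite{DL}, rationality and $C_2$-cofiniteness follow from the theorem that a simple current extension of a simple rational $C_2$-cofinite vertex operator algebra of CFT-type has both properties (\cite{Y}; see also \cite{LY}). \qed

\section{Examples of unitary vertex operator algebras}

Each algebra $V$ in this section is simple with $L(1)V_1=0$. Once an anti-linear involution is given, Lemma \ref{form} supplies the invariant form, and only its positivity is in question.

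\subsection{Virasoro, affine and Heisenberg vertex operator algebras}

We begin with the classical facts. For $m\geq2$ and $1\leq s\leq r\leq m-1$ put
$$c_m=1-\frac6{m(m+1)},\qquad h^m_{r,s}=\frac{(r(m+1)-sm)^2-1}{4m(m+1)}.$$
Let $\g$ be a finite dimensional simple Lie algebra with compact involution $\omega_0$, dual Coxeter number $h^\vee$ and highest root $\beta$, where $(\beta,\beta)=2$. Let $\h$ be the complexification of a Euclidean space $\h_\R$.

\begin{enumerate}
\item[(a)] The irreducible Virasoro module $L(c,h)$ has a positive definite form with $L(n)$ adjoint to $L(-n)$ if and only if $c\geq1$, $h\geq0$ or $c=c_m$, $h=h^m_{r,s}$ (see \cite{KR}).
\item[(b)] The irreducible $\hat\g$-module $L_\g(k,\lambda)$ has a positive definite form with $x(n)$ adjoint to $-\omega_0(x)(-n)$ if and only if $\lambda$ is dominant integral and $k-(\lambda,\beta)\in\Z_{\geq0}$ \cite[Theorem 11.7]{K}.
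\item[(c)] For $\lambda\in\h_\R$, the Fock space $M(1,\lambda)$ has a positive definite form with $\alpha(n)$ adjoint to $\alpha(-n)$ for $\alpha\in\h_\R$. Indeed, the monomials in an orthonormal basis of $\h_\R$ are orthogonal and have positive norms. The same holds for the twisted Fock space $M(1)(\theta)$.
\end{enumerate}

Let $c$ and $k\neq-h^\vee$ be real. The universal Virasoro, affine and Heisenberg vertex operator algebras have real forms generated respectively by $\omega$, by the $x(-1)\1$ with $\omega_0(x)=x$, and by the $i\alpha(-1)\1$ with $\alpha\in\h_\R$. Complex conjugation preserves the maximal ideal. So it gives an anti-linear involution $\phi$ of $L(c,0)$, $L_\g(k,0)$ and $M(1)=M(1,0)$.

\begin{theorem}
$(L(c,0),\phi)$ is unitary if and only if $c\geq1$ or $c=c_m$ for some $m\geq2$. $(L_\g(k,0),\phi)$ is unitary if and only if $k\in\Z_{\geq0}$. $(M(1),\phi)$ is unitary.
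\end{theorem}
\pf For the generators, (\ref{adj}) is the adjoint relation in (a), (b) or (c). That relation and $(\1,\1)=1$ determine the form, so the form of Lemma \ref{form} is the classical one. \qed

\subsection{Lattice vertex operator algebras}

Let $L$ be a positive definite even lattice, $\h_\R=\R\otimes L$, and $V_L=\bigoplus_{\alpha\in L}M(1)\otimes e^\alpha$. We recall the notation of \cite{FLM}. The central extension $\hat L$ of $L$ by $\la\kappa\ra\cong\Z_2$ acts with $\kappa=-1$. It has an involution $\theta$ lifting $-1$, and we choose a section with
\begin{equation}\label{section}
\theta(e_\alpha)=e_{-\alpha}=\kappa^ke_\alpha^{-1}\qquad\text{for }(\alpha,\alpha)=2k.
\end{equation}
With $E^\pm(\alpha,z)=\exp\bigl(\sum_{\pm n>0}\alpha(n)z^{-n}/n\bigr)$ we have
$$Y(e^\alpha,z)=E^-(-\alpha,z)E^+(-\alpha,z)e_\alpha z^\alpha.$$
The automorphism $\theta$ of $V_L$ sends $\alpha(n)$ to $-\alpha(n)$ and $e^\alpha$ to $e^{-\alpha}$. The vertex operators have real coefficients, so the anti-linear map $\tau$ fixing all $\alpha_1(-n_1)\cdots\alpha_r(-n_r)\otimes e^\alpha$ with $\alpha_i,\alpha\in L$ is an anti-linear involution. It commutes with $\theta$, and we put $\phi=\theta\tau$.

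\begin{theorem}\label{lattice}
$(V_L,\phi)$ is unitary.
\end{theorem}
\pf By (\ref{adj}), $\gamma(n)$ is adjoint to $\gamma(-n)$ for $\gamma\in\h_\R$. The case $n=0$ shows that the summands $M(1)\otimes e^\alpha$ are orthogonal. The other cases show that on each summand the form is $(e^\alpha,e^\alpha)$ times the Fock form. If $(\alpha,\alpha)=2k$, then $(e^\alpha)^*=(-1)^ke^{-\alpha}$, and (\ref{section}) gives $Y((e^\alpha)^*,z)e^\alpha=z^{-2k}(\1+O(z))$. So $(e^\alpha,e^\alpha)=1$ by (\ref{top}). \qed

\subsection{The moonshine vertex operator algebra}

Let $\Lambda$ be the Leech lattice and $V_\Lambda^+$ the fixed point subalgebra of $\theta$. We use the following facts from the construction in \cite{FLM} (see also \cite{D}). The $\theta$-twisted module is $V_\Lambda^T=M(1)(\theta)\otimes T$. Here $\hat\Lambda$ acts on $T$ through the $2^{12}$-dimensional irreducible representation of the extraspecial group $2_+^{1+24}$, which is defined over $\R$. The formulas defining the twisted vertex operators have rational coefficients in the operators $\alpha(n)$ and $e_\alpha$, $\alpha\in\Lambda$. The subspace $(V_\Lambda^T)^+$ of integral weights is an irreducible $V_\Lambda^+$-module, and
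$$V^\natural=V_\Lambda^+\oplus(V_\Lambda^T)^+$$
is a simple $\Z_2$-graded vertex operator algebra.

\begin{theorem}\label{moonshine}
$V^\natural$ is unitary, with an anti-linear involution extending $\phi|_{V_\Lambda^+}$.
\end{theorem}
\pf Since $\phi$ commutes with $\theta$, Theorem \ref{lattice} shows that $(V_\Lambda^+,\phi)$ is unitary. Fix a real form of the $\hat\Lambda$-module $T$, and let $\psi$ be the complex conjugation of $V_\Lambda^T$ which fixes it and commutes with the $\alpha(n)$, $\alpha\in\Lambda$. The twisted vertex operators have real coefficients, so $\psi(v_nw)=\tau(v)_n\psi(w)$. In particular $\psi$ commutes with $L(0)$ and preserves $(V_\Lambda^T)^+$. On $V_\Lambda^+$ we have $\tau=\phi$. So (\ref{psi}) holds, and Theorem \ref{criterion} applies. \qed

\subsection{Unitary modules}

For completeness we add the statements of \cite{DL} on modules, which were not needed above. The lattice computation here is theirs, in condensed form.

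\begin{theorem}
For each unitary algebra in Section 4.1, the positive definite modules in {\rm(a)}, {\rm(b)} and the $M(1,\lambda)$, $\lambda\in\h_\R$, are unitary modules, and no other $L(c,h)$ or $L_\g(k,\lambda)$ is. The $V_L$-modules $V_{L+\lambda}$, for $\lambda$ in the dual lattice, and the $\theta$-twisted modules $V_L^{T_\chi}=M(1)(\theta)\otimes T_\chi$ are unitary.
\end{theorem}
\pf Suppose that a module $M$ has a positive definite form with orthogonal weight spaces. The anti-linear bijection $w\mapsto(\,\cdot\,,w)$ transports the contragredient structure of $M'$ (\cite{FHL}, \cite{DLM}), twisted by $\phi$, to a second module structure on $M$. It is $\theta$-twisted if $M$ is. Equation (\ref{inv}) says that the two structures agree, so it suffices to check it on generators. With (a), (b) and (c) this proves the first assertion.

Each lattice module is the tensor product of a Fock space with $\C[L+\lambda]$ or $T_\chi$. The group $\hat L$ acts on the former by signed permutations of a basis, and on the latter through a finite quotient. So both have $\hat L$-invariant positive forms, and we use the product with the Fock form. Then (\ref{inv}) holds for the vectors $\alpha(-1)\1$. For $(\alpha,\alpha)=2k$ we have
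$$Y(e^\alpha,z)=E^-(-\alpha,z)E^+(-\alpha,z)e_\alpha D_\alpha(z),$$
where $D_\alpha(z)=z^\alpha$ in the untwisted case and $D_\alpha(z)=2^{-2k}z^{-k}$ in the twisted case. The adjoint of $E^\mp(-\alpha,z^{-1})$ is $E^\pm(\alpha,z)$, and that of $e_\alpha$ is $(-1)^ke_{-\alpha}$ by (\ref{section}). In both cases $z^{-2k}D_\alpha(z^{-1})e_{-\alpha}=e_{-\alpha}D_{-\alpha}(z)$. Hence the adjoint of $Y^o(e^\alpha,z)=(-z^{-2})^kY(e^\alpha,z^{-1})$ is $Y(e^{-\alpha},z)$, which is (\ref{inv}) for $e^\alpha$. \qed

\begin{thebibliography}{CGGH}
\bibitem[CGGH]{CGGH} S. Carpi, T. Gaudio, L. Giorgetti and R. Hillier, Haploid algebras in $C^*$-tensor categories and the Schellekens list, {\em Comm. Math. Phys.} {\bf 402} (2023), 169--212.
\bibitem[CKLW]{CKLW} S. Carpi, Y. Kawahigashi, R. Longo and M. Weiner, From vertex operator algebras to conformal nets and back, {\em Mem. AMS} {\bf 254} (2018), no. 1213.
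\bibitem[DGM]{DGM} L. Dolan, P. Goddard and P. Montague, Conformal field theories, representations and lattice constructions, {\em Comm. Math. Phys.} {\bf 179} (1996), 61--120.
\bibitem[D]{D} C. Dong, Representations of the moonshine module vertex operator algebra, {\em Contemp. Math.} {\bf 175} (1994), 27--36.
\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Twisted representations of vertex operator algebras, {\em Math. Ann.} {\bf 310} (1998), 571--600.
\bibitem[DL]{DL} C. Dong and X. Lin, Unitary vertex operator algebras, {\em J. Algebra} {\bf 397} (2014), 252--277; arXiv:1308.2361.
\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, {\em Mem. AMS} {\bf 104} (1993).
\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, {\em Vertex Operator Algebras and the Monster}, Academic Press, 1988.
\bibitem[G]{G} B. Gui, Q-systems and extensions of completely unitary vertex operator algebras, {\em Int. Math. Res. Not.} (2022), 7550--7614.
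\bibitem[H1]{H1} Y.-Z. Huang, Generalized rationality and a ``Jacobi identity'' for intertwining operator algebras, {\em Selecta Math.} {\bf 6} (2000), 225--267.
\bibitem[H2]{H2} Y.-Z. Huang, Differential equations and intertwining operators, {\em Commun. Contemp. Math.} {\bf 7} (2005), 375--400.
\bibitem[K]{K} V. Kac, {\em Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge Univ. Press, 1990.
\bibitem[KMP]{KMP} V. Kac, P. M\"oseneder Frajria and P. Papi, On unitary vertex operator algebras, arXiv:2610.29878.
\bibitem[KR]{KR} V. Kac and A. Raina, {\em Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras}, World Scientific, 1987.
\bibitem[LY]{LY} C. Lam and H. Yamauchi, On the structure of framed vertex operator algebras and their pointwise frame stabilizers, {\em Comm. Math. Phys.} {\bf 277} (2008), 237--285.
\bibitem[LL]{LL} J. Lepowsky and H. Li, {\em Introduction to Vertex Operator Algebras and Their Representations}, Birkh\"auser, 2004.
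\bibitem[Li]{Li} H. Li, Symmetric invariant bilinear forms on vertex operator algebras, {\em J. Pure Appl. Algebra} {\bf 96} (1994), 279--297.
\bibitem[Lin]{Lin} X. Lin, Simple current extensions of vertex operator algebras by unitary modules, arXiv:1709.03710.
\bibitem[Mi]{Mi} M. Miyamoto, A new construction of the moonshine vertex operator algebra over the real number field, {\em Ann. of Math.} {\bf 159} (2004), 535--596.
\bibitem[O]{O} OpenAI, Strongly rational unitary vertex operator algebras and conformal nets, preprint (2026), github.com/openai/math.
\bibitem[Y]{Y} H. Yamauchi, Module categories of simple current extensions of vertex operator algebras, {\em J. Pure Appl. Algebra} {\bf 189} (2004), 315--328.
\end{thebibliography}

\end{document}
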